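\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Heis}{Heis}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\CS}[1]{\mathcal{C}^{\otimes #1}}
\newcommand{\Hop}{\mathcal{H}}
\newcommand{\mb}{\overline{m}}
\newcommand{\Db}{\overline{\Delta}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}
\numberwithin{equation}{section}

\title{The categorical Heisenberg relation\\ as the adjoint of the Hopf axiom}
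\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Gal and E.~Gal proved that the relations defining the Fock space action of a Heisenberg double lift to canonical isomorphisms of functors on any symmetric self-adjoint Hopf category. We give a short proof of their theorem. For a suitable choice of adjoints, the Hopf axiom says that comultiplication preserves products, and the Heisenberg relation follows by taking the right adjoint of each side. The isomorphism obtained in this way is the one they construct.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns Hopf algebras whose comultiplication $\Delta$ is the transpose of the multiplication $m$, as studied by Zelevinsky \cite{Zel}, and their categorical counterparts. In such an algebra let $m_x$ be multiplication by $x$ and let $\Delta_x$ be its transpose. These operators generate the Fock space action of the Heisenberg double. The essential relation between them is the \emph{Heisenberg relation}
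\[
\Delta_x(yz)=\sum \Delta_{x_{(1)}}(y)\,\Delta_{x_{(2)}}(z).
\]

In \cite{GG}, A.~Gal and E.~Gal introduced symmetric self-adjoint Hopf (SSH) categories. Such a category $\CCC$ has a multiplication functor $m:\CS2\to\CCC$, with a left adjoint $\Delta^l$. Multiplication $m_F$ by an object $F\in\CCC$ has a right adjoint $\Delta^r_F$, and multiplication $m^2_\Phi$ by an object $\Phi\in\CS2$ has a right adjoint $(\Delta^r)^2_\Phi$. Their main theorem lifts the Heisenberg relation to a canonical isomorphism
\begin{equation}\label{eq:introHeis}
\Delta^r_F\circ m\;\cong\; m\circ(\Delta^r)^2_{\Delta^lF}.
\end{equation}

Our proof is the following. The two sides of \eqref{eq:introHeis} are the right adjoints of the two sides of
\begin{equation}\label{eq:introHopf}
\Delta^l\circ m_F\;\cong\; m^2_{\Delta^lF}\circ\Delta^l .
\end{equation}
The Hopf axiom of an SSH category involves a left adjoint of $m\otimes m$, and any left adjoint may be used. If we use $\Delta^l\otimes\Delta^l$, then \eqref{eq:introHopf} is the Hopf axiom evaluated on the objects $F\boxtimes X$. So the only thing to verify is that $\Delta^l\otimes\Delta^l$ is left adjoint to $m\otimes m$, which is a matter of two triangle identities. The complete argument is \S\ref{ssec:constructions}. In \S\ref{ssec:square} we check that it gives the same isomorphism as \cite{GG}, and in \S\ref{ssec:fock} we deduce the categorification of the Fock space. We take only definitions from \cite{GG}.

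The proof in \cite[\S6.2]{GG} obtains \eqref{eq:introHeis} as the mate of a square with a non-invertible 2-morphism. That square is cut into three, two of which lie in a bicategory fibered over pointed finite sets, and the Beck--Chevalley condition is checked for each. The main step, \cite[Lemma 6.3]{GG}, starts from an arbitrary left adjoint of $m\otimes m$ and proves that a comparison map is invertible, using a universal property of squares and mates of commutative cubes. Choosing the adjoint removes the comparison map, and we need neither the decomposition nor the cubes. The later account \cite[\S2.3]{Gal} also decomposes the square, and leaves the Beck--Chevalley condition for the upper piece to the reader. Savage and Yacobi \cite{SY} prove an analogous theorem for modules over towers of algebras with a Mackey isomorphism.

The ideas we use are classical. For algebras, transposing the identity $\Delta(xy)=\Delta(x)\Delta(y)$ is the usual proof of the Heisenberg relation; see \cite{Zel} and \cite[\S2.2]{SY}. For categories, the step from \eqref{eq:introHopf} to \eqref{eq:introHeis} is the comparison of adjoints which gives the formula $\underline{\Hom}(F,f_*Y)\cong f_*\underline{\Hom}(f^*F,Y)$ for a strong monoidal functor $f^*$; see Fausk, Hu and May \cite[\S1]{FHM}. That adjunctions can be tensored is a case of the fact that 2-functors preserve adjunctions \cite{KS}. Our contribution is the observation that these suffice for the theorem of \cite{GG}.

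\subsection*{Generalization}
The proof of \eqref{eq:introHeis} uses the Beck--Chevalley condition for one square only, and that condition is also necessary (Remark~\ref{rem:converse}). Semisimplicity and the grading serve only to provide tensor products and adjoints. The argument therefore applies in any class of linear categories and functors where these exist. We do not address the conjectures of \cite[\S6.3]{GG}.

\section{Notations}
\begin{itemize}
\item $\Vect$ denotes finite dimensional vector spaces over a fixed field. Functors between linear categories are linear.
\item $[n]=\{1,\dots,n\}$. A map out of $[n]$ is written as its list of values.
\item $L\dashv R$ means that $L$ is left adjoint to $R$. Morphisms $LX\to Y$ and $X\to RY$ which correspond under the adjunction are called \emph{adjuncts}.
\item Subscripts of natural transformations are dropped when the context determines them.
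\end{itemize}

\section{Symmetric self-adjoint Hopf categories}

This section and the next recall the definitions of \cite[\S3, \S5]{GG}.

\subsection{Graded 2-vector spaces}
A \emph{graded 2-vector space} is a category $\bigoplus_{n\ge0}\mathcal A_n$ with each $\mathcal A_n$ equivalent to a finite sum of copies of $\Vect$. A functor between two of these is \emph{bounded} if it changes degrees by a bounded amount. A bounded functor is given by a matrix of vector spaces with finitely many nonzero entries in each row and column. The transposed matrix of dual spaces gives a left and a right adjoint, again bounded.

The Deligne tensor product $\boxtimes:\mathcal A\times\mathcal B\to\mathcal A\otimes\mathcal B$ has as its simple objects the $S\boxtimes T$ with $S$ and $T$ simple. It has the following universal property.
\begin{itemize}
\item[(T)] For an additive linear category $\mathcal E$, restriction along $\boxtimes$ is an equivalence from the category of functors $\mathcal A\otimes\mathcal B\to\mathcal E$ to the category of bilinear functors $\mathcal A\times\mathcal B\to\mathcal E$.
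\end{itemize}
Indeed, both categories are equivalent to that of families of objects of $\mathcal E$ indexed by the pairs $(S,T)$. Thus functors and natural transformations can be defined on the objects $X\boxtimes Y$, and equalities of natural transformations can be checked there.

\subsection{Hopf categories}
Written out without the language of fibrations, the definition in \cite[\S3.3]{GG} is as follows.

\begin{Definition}
An \emph{SSH structure} $\Hop$ assigns a graded 2-vector space $\Hop(S)$ to each finite set $S$, and a multilinear functor $\prod_i\Hop(S_i)\to\Hop(T)$ of degree zero to each finite family of maps $(S_i\to T)_i$. It respects identities and composition of families up to given coherent isomorphisms. There are two axioms.
\begin{enumerate}
\item A family exhibiting $T$ as the disjoint union of the $S_i$ goes to a Deligne tensor product.
\item A Cartesian square of finite sets goes to a square satisfying the Beck--Chevalley condition (Appendix~\ref{app:BC}).
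\end{enumerate}
We call $\CCC=\Hop([1])$ an \emph{SSH category}, and write $\CS n=\Hop([n])$.
\end{Definition}

The maps $(1,1)$, $(1,2,1,2)$ and $(1,1,2,2)$ give, respectively, functors
\[
m:\CS2\to\CCC,\qquad \mb:\CS4\to\CS2,\qquad m^2:\CS4\to\CS2 .
\]
The decompositions $[2]=\{1\}\sqcup\{2\}$ and $[4]=\{1,3\}\sqcup\{2,4\}$ give Deligne tensor products
\[
\boxtimes:\CCC\times\CCC\to\CS2,\qquad \boxtimes:\CS2\times\CS2\to\CS4 .
\]
Since $\Hop$ respects composition, we have natural isomorphisms
\[
\sigma: m\Phi\boxtimes mY\xrightarrow{\ \sim\ }\mb(\Phi\boxtimes Y),
\qquad
\tau: m\circ\mb\xrightarrow{\ \sim\ } m\circ m^2 .
\]
The first says that $\mb$ is $m\otimes m$. Throughout, $F,G,X$ are objects of $\CCC$ and $\Phi,Y$ are objects of $\CS2$.

\subsection{The categorical Hopf axiom}
Fix an adjunction $\Delta^l\dashv m$ with unit $\eta$ and counit $\epsilon$. The maps $(1,2,1,2)$ and $(1,1,2,2)$ identify $[4]$ with $[2]\times[2]$. Hence
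\[
\begin{tikzcd}
\CS4 \ar[r,"\mb"] \ar[d,"m^2"'] & \CS2 \ar[d,"m"] \ar[dl,Rightarrow,shorten <=1em,shorten >=1em,"\tau"']\\
\CS2 \ar[r,"m"'] & \CCC
\end{tikzcd}
\]
is the image of a Cartesian square. The Beck--Chevalley condition for it is the \emph{Hopf axiom}:
\begin{itemize}
\item[(H)] For any left adjoint $\Db$ of $\mb$, the left mate $\tau_L:\Delta^l\circ m\to m^2\circ\Db$ is invertible.
\end{itemize}

\section{The Heisenberg double}

Let $A=K(\CCC)$ be the Grothendieck group, with the product induced by $m$. The classes of simple objects form an orthonormal basis for the form $\langle[F],[G]\rangle=\dim\Hom(F,G)$, and the same holds for $A\otimes A=K(\CS2)$. Let $\Delta$ be the transpose of the product, and write $\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$. For $x\in A$ let $m_x$ be multiplication by $x$, with transpose $\Delta_x$. For $w\in A\otimes A$ let $\Delta^2_w$ be the transpose of multiplication by $w$ on $A\otimes A$.

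The \emph{Heisenberg double} $\Heis(A)$ is $A\otimes A$ with the product
\[
(x\otimes y)(x'\otimes y')=\sum x\,\Delta_{y_{(1)}}(x')\otimes y_{(2)}y' .
\]
Its \emph{Fock space representation} on $A$ is $x\otimes y\mapsto m_x\Delta_y$. This map is multiplicative because of the relations
\begin{equation}\label{eq:relations}
m_xm_y=m_{xy},\qquad \Delta_y\Delta_x=\Delta_{xy},\qquad \Delta_x\circ m=m\circ\Delta^2_{\Delta(x)},
\end{equation}
which we now lift to $\CCC$.

\section{A categorical Heisenberg double}

\subsection{The statement}
Define endofunctors $m_F$ of $\CCC$ and $m^2_\Phi$ of $\CS2$ by
\[
m_FX=F\otimes X=m(F\boxtimes X),\qquad m^2_\Phi Y=m^2(\Phi\boxtimes Y).
\]
They are bounded, so they have right adjoints $\Delta^r_F$ and $(\Delta^r)^2_\Phi$. In \cite{GG} each of these is written as a composite of two right adjoints, which we will not need to do. They depend contravariantly on $F$ and $\Phi$, in the unique way that makes the adjunction bijections natural in these variables. The following are Theorems 1 and 2 of \cite{GG} and the corollary stated with them.

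\begin{Theorem}\label{th:fock}
Let $\CCC$ be an SSH category, and let $\End_{ad}(\CCC)$ be the category of its endofunctors which have adjoints. The SSH structure determines a functor
\[
\CCC\otimes\CCC^{op}\to\End_{ad}(\CCC),\qquad F\boxtimes G\mapsto m_F\circ\Delta^r_G,
\]
which induces the Fock space representation of $\Heis(K(\CCC))$. Each of the relations \eqref{eq:relations} lifts to a canonical isomorphism of functors.
\end{Theorem}

\begin{Theorem}\label{th:main}
The SSH structure determines a canonical isomorphism
\[
\theta_F: m\circ(\Delta^r)^2_{\Delta^lF}\xrightarrow{\ \sim\ }\Delta^r_F\circ m,
\]
natural in $F\in\CCC$.
\end{Theorem}

Evaluating $\theta_F$ at $G\boxtimes X$ gives:

\begin{Corollary}
There is a canonical isomorphism $\Delta^r_F\,m_G\cong m\,(\Delta^r)^2_{\Delta^lF}(G\boxtimes-)$.
\end{Corollary}

\subsection{Constructions}\label{ssec:constructions}
Let $\Db=\Delta^l\otimes\Delta^l:\CS2\to\CS4$. That is, $\Db$ is the functor given by (T) together with a natural isomorphism
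\[
\lambda:\Db(F\boxtimes X)\xrightarrow{\ \sim\ }\Delta^lF\boxtimes\Delta^lX .
\]

\begin{Lemma}\label{lem:adj}
$\Db$ is left adjoint to $\mb$.
\end{Lemma}

\begin{proof}
The unit and counit are $\eta\boxtimes\eta$ and $\epsilon\boxtimes\epsilon$. More precisely, by (T) there are unique $\bar\eta:\Id\to\mb\,\Db$ and $\bar\epsilon:\Db\,\mb\to\Id$ with
\begin{equation}\label{eq:unit}
\mb\lambda\circ\bar\eta_{F\boxtimes X}=\sigma\circ(\eta_F\boxtimes\eta_X),
\qquad
\bar\epsilon_{\Phi\boxtimes Y}\circ\Db\sigma=(\epsilon_\Phi\boxtimes\epsilon_Y)\circ\lambda .
\end{equation}
By (T) it is enough to check the triangle identities at $F\boxtimes X$ and at $\Phi\boxtimes Y$. There, naturality and \eqref{eq:unit} reduce them to those of $\eta$ and $\epsilon$:
\begin{align*}
\lambda\circ\bar\epsilon\circ\Db\bar\eta
&=\bar\epsilon\circ\Db\sigma\circ\Db(\eta\boxtimes\eta)
=(\epsilon\boxtimes\epsilon)\circ(\Delta^l\eta\boxtimes\Delta^l\eta)\circ\lambda=\lambda,\\
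\mb\bar\epsilon\circ\bar\eta\circ\sigma
&=\mb(\epsilon\boxtimes\epsilon)\circ\mb\lambda\circ\bar\eta
=\sigma\circ(m\epsilon\boxtimes m\epsilon)\circ(\eta\boxtimes\eta)=\sigma.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By the lemma, (H) applies to $\Db$. It gives an isomorphism
\[
\Delta^lm(F\boxtimes X)\xrightarrow{\ \tau_L\ }m^2\Db(F\boxtimes X)\xrightarrow{\ m^2\lambda\ }m^2(\Delta^lF\boxtimes\Delta^lX),
\]
natural in $F$ and $X$. In other words, we have
\[
\delta_F:\Delta^l\circ m_F\xrightarrow{\ \sim\ }m^2_{\Delta^lF}\circ\Delta^l .
\]
Now take right adjoints. The bijections
\begin{align*}
\Hom\bigl(X,\,m(\Delta^r)^2_{\Delta^lF}Y\bigr)
&\cong\Hom\bigl(m^2_{\Delta^lF}\Delta^lX,\,Y\bigr)\\
&\cong\Hom\bigl(\Delta^lm_FX,\,Y\bigr)
\cong\Hom\bigl(X,\,\Delta^r_FmY\bigr),
\end{align*}
given by adjunction, by $\delta_F$ and by adjunction, are natural in $X$, $Y$ and $F$. By the Yoneda lemma their composite is induced by a unique isomorphism $\theta_F$, natural in $F$.
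\end{proof}

\subsection{The canonical square}\label{ssec:square}
We now make the word ``canonical'' precise by identifying $\theta_F$ with the morphism defined in \cite[\S6.2]{GG}. That morphism is the right mate of the square
\[
\begin{tikzcd}
\CS2 \ar[r,"m"] \ar[d,"m^2_{\Delta^lF}"'] & \CCC \ar[d,"m_F"] \ar[dl,Rightarrow,shorten <=1em,shorten >=1em,"\alpha"']\\
\CS2 \ar[r,"m"'] & \CCC
\end{tikzcd}
\qquad\qquad
\alpha_Y=\tau\circ m\bigl(\sigma\circ(\eta_F\boxtimes\Id_{mY})\bigr).
\]

\begin{Proposition}\label{prop:mate}
We have $\delta_F=\alpha_L$ and $\theta_F=\alpha_R$. In particular, $\alpha$ satisfies the Beck--Chevalley condition.
\end{Proposition}

\begin{proof}
By definition the adjunct of $\tau_L$ is $\tau\circ m\bar\eta$. By naturality of $\tau$ and \eqref{eq:unit}, the adjunct of $\delta_F$ at $X$ is therefore
\[
\tau\circ m(\mb\lambda\circ\bar\eta)
=\tau\circ m\bigl(\sigma\circ(\eta_F\boxtimes\eta_X)\bigr)
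=\alpha_{\Delta^lX}\circ m_F\eta_X .
\]
This is the adjunct of $\alpha_L$. Taking right adjoints turns a left mate into the right mate (Lemma~\ref{lem:mates}), so $\theta_F=\alpha_R$.
\end{proof}

Thus $\theta_F$ does not depend on the choice of $(\Db,\lambda)$. It is built from the structure isomorphisms $\sigma,\tau$ and the adjunctions which define its source and target.

\begin{Remark}\label{rem:converse}
The morphisms $\delta_F$ and $\theta_F$ are defined even when (H) is not assumed. If every $\theta_F$ is invertible, then so is every $\delta_F$. Then $\tau_L$ is invertible at every $F\boxtimes X$, and hence everywhere by (T). So the categorical Heisenberg relation is equivalent to the Hopf axiom (H).
\end{Remark}

\subsection{The Fock space action}\label{ssec:fock}

\begin{proof}[Proof of Theorem \ref{th:fock}]
The functor $m_F\Delta^r_G$ is bounded, so it has adjoints. It depends bilinearly on $(F,G)\in\CCC\times\CCC^{op}$, so (T) gives the required functor on $\CCC\otimes\CCC^{op}$.

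The form $\dim\Hom$ is symmetric. Hence both adjoints of a functor induce the transpose of its map on Grothendieck groups. As $m_F$ induces $m_{[F]}$, the functor $m_F\Delta^r_G$ induces $m_{[F]}\Delta_{[G]}$. This is the Fock space representation.

Both $F\otimes(G\otimes X)$ and $(F\otimes G)\otimes X$ come from the unique family of three maps $[1]\to[1]$. This gives $m_Fm_G\cong m_{F\otimes G}$, and taking right adjoints gives $\Delta^r_G\Delta^r_F\cong\Delta^r_{F\otimes G}$. These lift the first two relations of \eqref{eq:relations}.

In the same way, the family of four maps $[1]\to[2]$ with values $1,2,1,2$ gives $m^2_{F\boxtimes G}(X\boxtimes X')\cong m_FX\boxtimes m_GX'$. So $m^2_\Phi$ induces multiplication by $[\Phi]$ on $A\otimes A$, and $(\Delta^r)^2_\Phi$ induces $\Delta^2_{[\Phi]}$. Since $[\Delta^lF]=\Delta([F])$, the isomorphism $\theta_F$ lifts the third relation.
\end{proof}

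\begin{Example}
For the SSH category of polynomial functors \cite[\S4]{GG}, the product $F\otimes X$ is pointwise, $(mY)(V)=Y(V,V)$ and $(\Delta^lF)(V,W)=F(V\oplus W)$. The unit $\eta$ is induced by the diagonal $V\to V\oplus V$, so $\eta_{F\otimes X}=\eta_F\otimes\eta_X$. Hence $\delta_F$ is the identity
\[
(F\otimes X)(V\oplus W)=F(V\oplus W)\otimes X(V\oplus W).
\]
The isomorphism computed in \cite[\S6.4]{GG} is obtained from this identity by taking right adjoints.
\end{Example}

\appendix
\section{The Beck--Chevalley condition}\label{app:BC}
The material here is standard \cite{KS}, and is included to fix conventions. Consider a square of functors
\[
\begin{tikzcd}
\bullet \ar[r,"g"] \ar[d,"f"'] & \bullet \ar[d,"h"] \ar[dl,Rightarrow,shorten <=1em,shorten >=1em,"\alpha"']\\
\bullet \ar[r,"i"'] & \bullet
\end{tikzcd}
\qquad\qquad \alpha:hg\to if,
\]
with adjunctions $g_L\dashv g$, $i_L\dashv i$, $f\dashv f_R$ and $h\dashv h_R$. Let $\eta$ be the unit of $g_L\dashv g$ and $\epsilon$ the counit of $f\dashv f_R$.
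\begin{itemize}
\item The \emph{left mate} $\alpha_L:i_Lh\to fg_L$ is the adjunct of $\alpha\circ h\eta:h\to ifg_L$.
\item The \emph{right mate} $\alpha_R:gf_R\to h_Ri$ is the adjunct of $i\epsilon\circ\alpha:hgf_R\to i$.
\end{itemize}
Two choices of an adjoint are related by a unique isomorphism compatible with the units and counits. By naturality of $\alpha$, the mates correspond under these isomorphisms.

\begin{Lemma}\label{lem:mates}
Under the adjunction bijections
\[
\Hom(fg_LX,Y)\cong\Hom(X,gf_RY),\qquad \Hom(i_LhX,Y)\cong\Hom(X,h_RiY),
\]
precomposition with $\alpha_L$ corresponds to postcomposition with $\alpha_R$.
\end{Lemma}

\begin{proof}
The first bijection matches $\epsilon\circ fu$ with $gu\circ\eta$, where $u$ ranges over the maps $g_LX\to f_RY$. Compose these with $\alpha_L$ and $\alpha_R$ respectively, and pass to the adjuncts $hX\to iY$. We get $i\epsilon\circ ifu\circ\alpha\circ h\eta$ and $i\epsilon\circ\alpha\circ hgu\circ h\eta$, which agree by naturality of $\alpha$.
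\end{proof}

The square satisfies the \emph{Beck--Chevalley condition} if $\alpha_L$, or equivalently $\alpha_R$, is invertible. This does not depend on the choice of adjoints.

\end{document}
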